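\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Sper}{Sper}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Sign}{Sign}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}
\newcommand{\Sperm}{\operatorname{Sper}^{\mathrm{max}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\CE}{\mathscr{E}}
\newcommand{\CG}{\mathscr{G}}
\newcommand{\CL}{\mathscr{L}}
\newcommand{\CW}{\mathscr{W}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Dp}{\mathcal{D}^{\mathrm p}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\s}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\ox}{\otimes}
\newcommand{\x}{\times}
\newcommand{\hf}{[\tfrac12]}
\newcommand{\qf}[1]{\langle #1\rangle}

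\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Pfister's local-global principle for finite algebras]{Pfister's local-global principle for finite algebras with involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the commutative rings $R$ such that Pfister's local-global principle holds for hermitian forms over every module-finite $R$-algebra with involution. They are the rings whose maximal real spectrum has cohomological dimension at most one over $\Z[1/2]$, and they include all semilocal rings and all rings of Krull dimension at most one. The algebras need not be Azumaya or flat, and $2$ need not be invertible. The proof rests on real \'etale descent for $L$-theory away from $2$, which also computes the obstruction to the principle in dimension at most three.
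\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A nonsingular quadratic form over a field of characteristic not $2$ has signature zero at every ordering exactly when some $2^n$-fold multiple of it is hyperbolic. This is Pfister's local-global principle, cf.\ \cite{Sch85}. It remains true over semilocal rings \cite{Baeza}. It has been extended to hermitian forms over central simple algebras with involution \cite{Sch70,LU}, over finite-dimensional algebras with involution \cite[Section~3]{First}, and, by Astier and Unger, over Azumaya algebras with involution over semilocal rings in which $2$ is a unit \cite[Theorem~6.6]{AU}. The total signature in this last setting is studied further in \cite{AUcont,AUtrace}.

Our main result (Theorem~\ref{main}) removes the Azumaya hypothesis and the hypothesis on $2$, and replaces semilocality by a necessary and sufficient condition. For any commutative ring $R$, the principle holds over all module-finite $R$-algebras with involution if and only if the compact space $\Sperm R$ has cohomological dimension at most one over $\Z\hf$. (When $2$ is not a unit, ``hyperbolic'' has to be read as ``metabolic''.) In that case the total signature becomes an isomorphism once $2$ is inverted. Semilocal rings give dimension at most zero, so the theorem of Astier and Unger is a special case. The condition also holds for every ring of Krull dimension at most one, and a finitely generated $\R$-algebra satisfies it precisely when its set of real points has dimension at most one. In dimension at most three we identify the obstruction for each individual algebra (Corollary~\ref{low}). It vanishes for Azumaya algebras with involution of the first kind without nil orderings (Theorem~\ref{three}).

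The pairing of forms used in \cite{AU} is built from the reduced trace and is not available here. We show instead that the $L$-theory of the algebra, with $2$ inverted, is a sheaf on the real spectrum of $R$. Several earlier ideas enter. Transfers were used to reach real closures by Scharlau \cite{Sch70}. The real \'etale topology was applied to $L$-theory of real varieties by Karoubi, Schlichting and Weibel \cite[Section~6]{KSW}, in their proof of Brumfiel's theorem \cite{Brum}; see also \cite{Jac}. The passage from Nisnevich descent and transfers to real \'etale descent follows the pattern of Bachmann \cite{Bach}. For $A=R$ the cohomological picture is essentially contained in those works, and for orders in semisimple $\mathbb Q$-algebras the Witt groups away from $2$ are known from Wall's computations \cite{Wall}.

\section{Preliminaries}

Rings are unital and associative, and $2$ is not assumed invertible unless we say so. Throughout, $R$ is a commutative ring, $\ve\in\{-1,1\}$ and $\Lambda:=\Z\hf$. Involutions on $R$-algebras are $R$-linear. An $R$-algebra $A$ is \emph{finite} if it is finitely generated as an $R$-module. For a commutative $R$-algebra $S$ we write $A_S:=A\ox_RS$.

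\subsection{Hermitian forms}\label{forms}

Unless stated otherwise, forms are nonsingular and defined on finitely generated projective right modules. A \emph{lagrangian} is a direct summand $N$ with $N=N^\perp$. A form is \emph{metabolic} if it has a lagrangian, and \emph{hyperbolic} if it is the direct sum of two lagrangians. The two notions agree when $2$ is invertible. We write $\HH(P)$ for the hyperbolic form on $P\oplus P^*$.

The Witt group of $\ve$-hermitian forms modulo metabolic forms is $W^\ve(A,\s)$, or simply $W^\ve(A)$, and we omit $\ve$ when $\ve=1$. The Witt group of $\ve$-quadratic forms is $W^\ve_q(A)$. There is a forgetful map $W_q^\ve(A)\to W^\ve(A)$, and tensoring with the lattice $E_8$ gives a map in the other direction. Both composites are multiplication by $8$, cf.\ \cite[\S8]{Ran80}. Hence
\begin{equation}\label{eight}
W_q^\ve(A)\hf=W^\ve(A)\hf.
\end{equation}

Let $(M,h)$ be an $\ve$-hermitian form over $(A,\s)$, let $B:=\End_A(M)$, and let $\tau$ be the adjoint involution of $h$. The functor $P\mapsto P\ox_BM$ is an equivalence from finitely generated projective $B$-modules to direct summands of finite powers of $M$. It takes $\delta$-hermitian forms over $(B,\tau)$ to $\delta\ve$-hermitian forms over $(A,\s)$, and takes $\qf1_\tau$ to $h$. It respects orthogonal sums and scalar extension, and a form is hyperbolic if and only if its image is, cf.\ \cite[II, \S3]{Knus}. If $A$ is finite over $R$, then so is $B$, since it is isomorphic to $eM_n(A)e$ for an idempotent $e$.

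\subsection{$L$-theory}

For a ring with involution $(B,\tau)$, let $L(B,\ve)$ be the projective $\ve$-quadratic $L$-theory spectrum. This is the $L$-theory of the category $\Dp(B)$ of perfect complexes, with the quadratic Poincar\'e structure determined by the duality. Its homotopy groups $L_n(B,\ve)$ are Ranicki's groups; see \cite{Ran80} and \cite[I--III]{Nine}. We use the following facts.

\begin{enumerate}
\item[(L1)] The functor $B\mapsto L(B,\ve)$ preserves finite products and filtered colimits. There are natural isomorphisms $L_{n+2}(B,\ve)\cong L_n(B,-\ve)$ and $L_0(B,\ve)\cong W_q^\ve(B)$. Each element of $L_1(B,\ve)$ is the class $[M;N,N']$ of a \emph{formation}, that is, an $\ve$-quadratic form $M$ with two lagrangians. This class is additive for orthogonal sums, vanishes if $M=N\oplus N'$, and satisfies $[M;N,N']+[M;N',N'']=[M;N,N'']$. See \cite[\S\S4--5]{Ran80}.

\item[(L2)] The groups $L_n$ are functorial for duality-preserving additive functors between categories of finitely generated projective modules. If $B$ is an algebra with involution over a commutative ring $S$, the tensor product makes $L_n(B,\ve)$ a module over the Witt ring $W(S)$ of symmetric bilinear forms \cite[\S8]{Ran80}.

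\item[(L3)] Let $f\in B$ be central with $\tau(f)=f$, and let $\Dp_f(B)$ consist of the perfect complexes that become acyclic over $B[1/f]$. There is a natural fibre sequence
\[
L(\Dp_f(B),\ve)\hf\to L(B,\ve)\hf\to L(B[1/f],\ve)\hf.
\]
This combines two results. One is the localization sequence of \cite[II, \S\S1.4 and 4.4]{Nine}, whose third term is the $L$-theory of the complexes with class in the image of $K_0(B)$. The other is the change of $K$-theory sequence \cite[\S1.10]{Ran81}, whose relative terms are Tate cohomology groups of $\Z/2$ and so vanish when $2$ is inverted.
\end{enumerate}

\subsection{Finite algebras over henselian rings}

The next lemma is a variant of well-known results of Wall and Ranicki for complete and for semisimple rings.

\begin{lemma}\label{hensel}
Let $\CO$ be a henselian local ring with $2\in\CO^\x$. Let $(B,\tau)$ be a finite $\CO$-algebra with involution, with Jacobson radical $J$, and let $\bar B:=B/J$.
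\begin{enumerate}
\item Reduction is a bijection from isometry classes of $\ve$-hermitian forms over $B$ to those over $\bar B$. In particular, $W^\ve(B)\cong W^\ve(\bar B)$, Witt cancellation holds over $B$, and forms with Witt class zero are hyperbolic.
\item $L_n(B,\ve)=0$ for all odd $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $\bar B$ is semisimple and idempotents lift to $B$, so every finitely generated $\bar B$-module lifts to a projective $B$-module, uniquely up to isomorphism. A possibly singular form lifts too: lift its adjoint map and symmetrize. By Nakayama's lemma, lifts of nonsingular forms are nonsingular.

(1) Let $h$ and $h'$ be forms on $M$ with the same reduction. Then $h'(x,y)=h(x,uy)$, where $u$ is self-adjoint and $u-1$ lies in the radical of $\End_B(M)$. The commutative ring $\CO[u]$ is finite over $\CO$, hence a product of henselian local rings, and $u-1$ lies in its radical. Thus $u=v^2$ with $v\in\CO[u]^\x$. Since $v$ is self-adjoint, it is an isometry from $h'$ to $h$. The remaining assertions follow from the semisimple case.

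(2) By (L1) we may take $n=1$. Let $(M;N,N')$ be a formation. Put $K:=\bar N\cap\bar N'$, and write $\bar N=K\oplus P$ and $\bar N'=K\oplus P'$. The form pairs $P$ and $P'$ perfectly, so the reduced formation is isomorphic to
\[
(\HH(K);K,K)\perp(\HH(P);P,P^*).
\]
Adding $(\HH(Q);Q,Q^*)$, where $Q$ lifts $P^*$, does not change the class and replaces $P$ by $P\oplus P^*$. So we may assume that $P$ carries a nonsingular $(-\ve)$-hermitian form. The sum of $K^*$ and the graph of this form is a lagrangian complementary to both $\bar N$ and $\bar N'$.

Write $M=\HH(N)$. The lagrangian complements of $N$ are the graphs of the possibly singular $(-\ve)$-hermitian forms on $N^*$, and likewise over $\bar B$. Our lagrangian therefore lifts to a lagrangian complement $N''$ of $N$. It is also a complement of $N'$ by Nakayama's lemma. Hence $[M;N,N']=[M;N,N'']+[M;N'',N']=0$.
\end{proof}

\subsection{Orderings and dimension}\label{orderings}

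Let $Y:=\Sper R$, and let $X:=\Sperm R$ be its subspace of closed points. For $\alpha\in Y$, let $k(\alpha)$ be the real closure of the residue field at $\alpha$. The space $Y$ is spectral and $X$ is compact Hausdorff. Each $\alpha$ specializes to a unique closed point $r(\alpha)$, and $r\colon Y\to X$ is continuous, cf.\ \cite[\S7.1]{BCR}.

If $U\subseteq Y$ is open, then $r^{-1}(U\cap X)\subseteq U$. Thus for every sheaf $\CG$ on $Y$,
\begin{equation}\label{stalk}
(r_*\CG)_\alpha=\CG_\alpha\qquad(\alpha\in X).
\end{equation}
In particular, $r_*$ is exact on abelian sheaves and $H^*(X,r_*\CG)=H^*(Y,\CG)$.

For an open subset $U$ of a space, $\Lambda_U$ denotes the extension by zero of the constant sheaf $\Lambda$ on $U$. The \emph{cohomological dimension} $\dim_\Lambda X$ is at most $d$ if $H^{d+1}(X,\Lambda_U)=0$ for all open $U\subseteq X$. In that case $H^p(X,\CG)=0$ for all $p>d$ and all sheaves of $\Lambda$-modules $\CG$. Moreover, $\dim_\Lambda X$ is at most the covering dimension $\dim X$. See \cite[II, \S16]{Bredon}.

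The following estimates are essentially known, cf.\ \cite{CC}.

\begin{lemma}\label{dim}\leavevmode
\begin{enumerate}
\item If all specialization chains in $Y$ have length at most $d$, for instance if $R$ has Krull dimension at most $d$, then $\dim X\le d$.
\item If $R$ is semilocal, then $\dim X\le0$.
\item If $R$ is a finitely generated $\R$-algebra with set of real points $V$, then $\dim_\Lambda X=\dim X=\dim V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For compact Hausdorff spaces, $\dim$ is bounded by the small inductive dimension $\ind$, cf.\ \cite[\S7.2]{Eng}. We show by induction on $d\ge-1$ that $\ind(Z\cap X)\le d$ for every closed $Z\subseteq Y$ whose chains have length at most $d$. The sets $U\cap X$, with $U$ quasi-compact and open in $Z$, form a basis of $Z\cap X$. The boundary of $U\cap X$ lies in the closed set $\overline U\setminus U$. Each point of this set is a proper specialization of a point of $U$, so its chains have length at most $d-1$.

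(2) Let $\alpha\ne\beta$ in $X$. Neither specializes to the other, so some $f\in R$ has $f(\alpha)>0>f(\beta)$. Every element of $k(\alpha)$ is bounded by an element of $R$, as otherwise the convex hull of $R$ in $k(\alpha)$ would yield a proper specialization of $\alpha$. The same holds for $\beta$. After multiplying $f$ by a suitable $1+g^2+g'^2$, we thus have $f(\alpha)\ge1$ and $f(\beta)\le-1$.

Choose $b\in R$ congruent to $1$ modulo the maximal ideals that contain $f$, and to $0$ modulo the others. Then $u:=f(1+b^2)+b$ is a unit, and $u(\alpha)>0>u(\beta)$. So the clopen set $\{u>0\}$ separates $\alpha$ from $\beta$.

(3) Chains in $Y$ have length at most $\dim V$ by \cite[\S7.5]{BCR}, so (1) gives the upper bound. If $V\ne\emptyset$, then $V\subseteq X$ contains a closed cube of dimension $\dim V$, which gives the lower bound.
\end{proof}

\section{Signatures of hermitian forms}

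From now on $(A,\s)$ is a finite $R$-algebra with involution.

Let $\alpha\in Y$ and $k:=k(\alpha)$. The quotient of $A_k$ by its radical is a product of simple algebras, permuted by the involution. Over a pair of factors that are exchanged, all forms are hyperbolic. Over a stable factor, hermitian Morita theory leads to one of the following, where the bar denotes conjugation, cf.\ \cite[Chapter~10]{Sch85}:
\[
\begin{array}{c|cccc}
 &(k,\mathrm{id})&(k(\sqrt{-1}),\mathrm{id})&(k(\sqrt{-1}),\bar{\ }\,)&((-1,-1)_k,\bar{\ }\,)\\ \hline
W^{1}&\Z&\Z/2&\Z&\Z\\
W^{-1}&0&0&\Z&\Z/2
\end{array}
\]
Each isomorphism with $\Z$ is a Sylvester signature. By Lemma~\ref{hensel}, $W^\ve(A_k)\cong\Z^s\oplus(\Z/2)^t$ for some $s,t\ge0$.

\begin{defi}
The \emph{signature} $\sign_\alpha h$ of an $\ve$-hermitian form $h$ over $(A,\s)$ is the class of $h\ox k(\alpha)$ in $W^\ve(A_{k(\alpha)})\hf\cong\Lambda^s$.
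\end{defi}

Thus $\sign_\alpha h$ is the list of Sylvester signatures of $h$ at the simple factors, and by Lemma~\ref{hensel},
\begin{equation}\label{signzero}
\sign_\alpha h=0\iff 2\x(h\ox k(\alpha))\text{ is hyperbolic}.
\end{equation}

\begin{rem}\label{azumaya}
Let $2\in R^\x$, let $(A,\s)$ be an Azumaya algebra with involution over $R$ as in \cite{AU}, and let $\ve=1$. Then $s\le1$, the orderings with $s=0$ are the \emph{nil orderings}, and $\sign_\alpha$ agrees up to sign with the signature of \cite[Definition~3.1]{AU}. If $\s$ is of the first kind, that is, $Z(A)=R$, the table shows that exactly one of $W^{1}(A_k)\hf$ and $W^{-1}(A_k)\hf$ is nonzero.
\end{rem}

\section{Real \'etale descent}

For a commutative $R$-algebra $S$ we put
\[
F(S):=L(A_S,\ve)\hf.
\]
Then $\pi_0F(S)=W^\ve(A_S)\hf$ by \eqref{eight}. We regard $F$ as a presheaf of spectra on affine \'etale $R$-schemes. Sheaves of spaces or spectra are meant in the sense of \cite{HTT}, and are not assumed to be hypercomplete.

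A family of \'etale maps is a \emph{Nisnevich cover} if every point lifts with trivial residue extension. It is a \emph{real \'etale cover} if it is jointly surjective on real spectra.

\subsection{Nisnevich covers}

\begin{lemma}\label{nis}
$F$ is a Nisnevich sheaf.
\end{lemma}

\begin{proof}
We have $F(0)=0$. By the affine form of the Morel--Voevodsky criterion (\cite[Theorem~B.5.0.3]{SAG}, cf.\ \cite[Appendix~A]{BH}), it suffices to prove the following. If $S\to T$ is \'etale and $f\in S$ satisfies $S/f\cong T/f$, then $F$ takes the square formed by $S$, $T$, $S[1/f]$ and $T[1/f]$ to a cartesian square. By (L3), this holds if the duality-preserving functor $\Dp_f(A_S)\to\Dp_f(A_T)$ is an equivalence.

For $P,P'$ in the source, the groups $\operatorname{Ext}^*(P,P')$ are killed by some $f^n$. Since $T$ is flat and $S/f^n\cong T/f^n$, we get
\[
\operatorname{Ext}^*(P_T,P'_T)=\operatorname{Ext}^*(P,P')\ox_ST=\operatorname{Ext}^*(P,P').
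\]
So the functor is fully faithful. An object $P$ of the target is killed by some $f^n$, and hence is a summand of the cone of $f^n\colon P\to P$. This cone lies in the thick subcategory generated by the cone of $f^n\colon A_T\to A_T$, which comes from the source. The source is idempotent complete, so the functor is essentially surjective.
\end{proof}

\subsection{Trace covers}

Let $S\to T$ be finite \'etale. Restricting scalars and composing forms with $\mathrm{id}_A\ox\Tr_{T/S}$ is a duality-preserving functor, cf.\ \cite[I, \S7]{Knus}. By (L2) it induces maps $\Tr_*\colon\pi_nF(T)\to\pi_nF(S)$. They commute with base change in $S$ and satisfy
\[
\Tr_*(q\cdot x_T)=\Tr_*(q)\cdot x\qquad(q\in W(T),\ x\in\pi_nF(S)),
\]
because the corresponding functors are isomorphic compatibly with the dualities.

\begin{defi}
A finite \'etale map $S\to T$ is a \emph{trace cover} if $\Tr_*(q)=2^m$ in $W(S)$ for some $q\in W(T)$ and $m\ge0$. We allow $T=0$.
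\end{defi}

Trace covers are stable under base change.

\begin{lemma}\label{trace}
If $S\to T$ is a trace cover, then $F(S)\to\operatorname{Tot}F(T^{\ox_S(\bullet+1)})$ is an equivalence.
\end{lemma}

\begin{proof}
Fix $n$ and put $C^p:=\pi_nF(T^{\ox_S(p+1)})$ for $p\ge-1$. The coface $d^j$ inserts $1$ in position $j$, and the differential is $\partial=\sum_j(-1)^jd^j$. For $p\ge0$ define $s\colon C^p\to C^{p-1}$ by $s(y):=\Tr_*(q\cdot y)$. Here $q$ is pulled back from the factor in position $0$, and the trace is taken along that factor.

The projection formula gives $sd^0=2^m$, and base change gives $sd^j=d^{j-1}s$ for $j\ge1$. So $s\partial+\partial s=2^m$, and the complex of $\Lambda$-modules $C^\bullet$ is exact. The Bousfield--Kan spectral sequence is therefore concentrated in cosimplicial degree $0$ from $E_2$ on, where it equals $\pi_*F(S)$. The claim follows.
\end{proof}

\begin{lemma}\label{refine}
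Let $\{S\to S_\nu\}$ be a real \'etale cover. There is a Nisnevich cover $\{S\to S'\}$ such that each $S'$ has a trace cover $S'\to T_1\x\dots\x T_l$, with $l\ge0$, in which each $T_j$ receives an $S$-homomorphism from some $S_\nu$.
\end{lemma}

\begin{proof}
Let $\fp$ be a prime of $S$, with residue field $\kappa$ and henselization $\CO$. The ring $\CO$ is the filtered colimit of the \'etale $S$-algebras $S'$ equipped with an $S$-homomorphism to $\kappa$. All the required data are of finite presentation, so it is enough to construct them over $\CO$, for each $\fp$.

Suppose that $\kappa$ has characteristic $2$. Then $x^2+x+2$ has a root $x\in\CO$, and $-1=(2x+1)^2+2^2+1^2+1^2$. The four-square identity gives $4\x\qf1\simeq4\x\qf{-1}$. So $8=0$ in $W(\CO)$, and we take $l=0$.

Suppose now that $2\in\CO^\x$. Let $I\subseteq W(\kappa)$ be the sum of the ideals $\Tr_*W(\lambda)$, where $\lambda$ runs over the residue fields of the algebras $S_\nu\ox_S\kappa$. Let $P$ be an ordering of $\kappa$. By hypothesis it extends to an ordering $Q$ of some $\lambda$. For each other extension $Q'$ of $P$ to $\lambda$, choose $a_{Q'}\in\lambda$ positive at $Q$ and negative at $Q'$, and let $q:=\bigotimes_{Q'}\qf{1,a_{Q'}}$. Knebusch's trace formula \cite[Chapter~3, \S4]{Sch85} gives
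\[
\sign_P\Tr_*(q)=\sign_Qq+\sum_{Q'}\sign_{Q'}q=\sign_Qq,
\]
which is a power of $2$.

Every prime ideal of $W(\kappa)$ that does not contain $2$ has the form $\sign_P^{-1}(\ell\Z)$, with $\ell$ zero or an odd prime \cite[Chapter~2, \S7]{Sch85}. We have just seen that none of these contains $I$. Hence $2^m=\sum_{j=1}^l\Tr_*(q_j)$ for some $m$, some of our fields $\lambda_j$, and some $q_j\in W(\lambda_j)$.

Lift $\lambda_j$ to a finite \'etale local $\CO$-algebra $T_j$. The relevant map $S_\nu\to\lambda_j$ lifts to $T_j$, since $S_\nu$ is \'etale over $S$ and $T_j$ is henselian. By Lemma~\ref{hensel}, the $q_j$ lift to $W(T_j)$ and the equation holds in $W(\CO)$.
\end{proof}

\subsection{The sheaf on the real spectrum}

Real \'etale sheaves over $R$ are equivalent to sheaves on the space $Y$. For sheaves of sets this is \cite[Theorem~1.3]{Scheiderer}. For sheaves of spaces, and hence of spectra, it is \cite[Theorem~B.10]{ES}. The stalk at $\alpha$ is the filtered colimit of the values on the \'etale $R$-algebras $S$ equipped with an $R$-homomorphism to $k(\alpha)$. The colimit $R_\alpha$ of these algebras is a henselian local ring with residue field $k(\alpha)$, cf.\ \cite[\S3]{Scheiderer}.

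\begin{thm}\label{descent}
$F$ is a real \'etale sheaf. The corresponding sheaf $\CL$ on $Y$ satisfies
\[
\Gamma(Y,\CL)=F(R)\quad\text{and}\quad\CL_\alpha\simeq F(k(\alpha)),
\]
and the map from the former to the latter is scalar extension. The group $\pi_n\CL_\alpha$ is zero for odd $n$, and is $W^{(-1)^j\ve}(A_{k(\alpha)})\hf$ for $n=2j$.
\end{thm}

\begin{proof}
A presheaf that satisfies descent for a class of sieves stable under base change is a sheaf for the topology they generate \cite[Corollary~C.2]{Hoyois}. By Lemmas~\ref{nis} and~\ref{trace}, $F$ is a sheaf for the topology generated by Nisnevich covers and trace covers. In this topology the family $\{S'\to T_j\}_j$ of Lemma~\ref{refine} is a cover, since it is a trace cover followed by a Zariski cover. So every real \'etale cover is refined by a cover in this topology, which proves the first assertion.

By (L1) we have $\CL_\alpha=F(R_\alpha)$. The algebras $A_{R_\alpha}$ and $A_{k(\alpha)}$ have the same quotient by their radicals, and $2$ is a unit in $R_\alpha$. The rest follows from Lemma~\ref{hensel} and (L1).
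\end{proof}

\section{The total signature and a spectral sequence}

The real \'etale sheafification of $S\mapsto W^\ve(A_S)\hf$ is a sheaf on $Y$. Let $\CW^\ve$ be its direct image under $r$. By \eqref{stalk} and Theorem~\ref{descent}, the stalk of $\CW^\ve$ at $\alpha\in X$ is $W^\ve(A_{k(\alpha)})\hf$, and
\begin{equation}\label{pi}
\pi_{2j}(r_*\CL)=\CW^{(-1)^j\ve},\qquad\pi_{2j+1}(r_*\CL)=0.
\end{equation}
The \emph{total signature} is the canonical map
\[
\Sign\colon W^\ve(A,\s)\hf\to H^0(X,\CW^\ve).
\]
We may view $\Sign h$ as a section over $X$ or over $Y$, and its germ at $\alpha$ is $\sign_\alpha h$. Consequently,
\begin{equation}\label{maxall}
\Sign h=0\iff\sign_\alpha h=0\ \text{ for all }\alpha\in X\iff\sign_\alpha h=0\ \text{ for all }\alpha\in Y.
\end{equation}

Finite cohomological dimension does not in general make the descent spectral sequence converge. The next lemma deals with this, using that $K(\Lambda,1)$ is a localized sphere. The extension argument in its proof is standard in dimension theory, cf.\ \cite{Dran}.

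\begin{lemma}\label{connective}
Assume that $\dim_\Lambda X\le1$ or $\dim X<\infty$. There is an integer $c$ such that $\pi_n\Gamma(X,\CG)\hf=0$ for all $n<-c$ and every sheaf of spectra $\CG$ on $X$ whose negative homotopy sheaves vanish.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\CE$ be the class of nonempty CW complexes $K$ such that every continuous map from a closed subset $Z\subseteq X$ to $K$ extends to $X$. It contains the point. It is closed under homotopy equivalence by Borsuk's homotopy extension theorem, and under increasing unions by compactness.

It is also closed under homotopy pushouts. Let $K$ be the double mapping cylinder of cellular maps $K_1\leftarrow K_0\to K_2$ between members of $\CE$, and let $\varphi\colon Z\to K$. Extend the composite of $\varphi$ with the height function $K\to[0,1]$ to a map $t\colon X\to[0,1]$. First extend $\varphi$ over $t^{-1}(\frac12)$, with values in the middle copy of $K_0$. Then extend it over $t^{-1}[0,\frac12]$ and $t^{-1}[\frac12,1]$, with values in the two halves of $K$. This is possible because the halves are homotopy equivalent to $K_1$ and $K_2$.

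\emph{Step 2.} Let $S^n\hf$ be the mapping telescope of the degree $2$ map of $S^n$. We claim that $S^d\hf\in\CE$ for some $d\ge1$. If $\dim_\Lambda X\le1$, then $H^1(X,\Lambda)\to H^1(Z,\Lambda)$ is onto for every closed $Z$, so $S^1\hf=K(\Lambda,1)$ is in $\CE$. If $\dim X\le d$, then $S^d\in\CE$ by Alexandroff's characterization of the covering dimension, and Step~1 applies.

By suspension, $S^n\hf\in\CE$ for all $n\ge d$. Let $\Sph$ be the sphere spectrum and $Q^m:=\Omega^\infty\Sigma^m\Sph\hf$. For $m\ge d+1$ this space is $d$-connected and its homotopy groups are $\Lambda$-modules. Up to homotopy it is therefore built from a point by attaching cones on spaces $S^n\hf$ with $n\ge d$, cf.\ \cite[Chapter~2]{Sullivan}. Hence $Q^m\in\CE$.

\emph{Step 3.} For closed $Z\subseteq X$, let $D^m(Z):=\pi_{-m}\Gamma(Z,\Sph\hf)$, with constant coefficients. By \cite[Theorem~7.1.0.1]{HTT}, $D^m(Z)=[Z,Q^m]$. So all restriction maps between closed subsets are onto on $D^m$ for $m\ge d+1$.

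Let $m\ge d+2$. By the Mayer--Vietoris sequence, $D^m(Z_1\cup Z_2)\to D^m(Z_1)\oplus D^m(Z_2)$ is injective. Since $Q^m$ is connected, each class in $D^m(X)$ vanishes on the members of some finite closed cover of $X$. Thus $D^m(X)=0$. For an open inclusion $j\colon U\to X$, the exact sequence
\[
D^{m-1}(X)\to D^{m-1}(X\setminus U)\to\pi_{-m}\Gamma(X,j_!\Sph\hf)\to D^m(X)
\]
now shows that its third term is zero.

\emph{Step 4.} As $X$ is compact Hausdorff, $\Gamma(X,-)$ preserves filtered colimits \cite[\S7.3.4]{HTT}. So on sheaves of spectra it preserves all colimits, and commutes with inverting $2$. The sheaves that satisfy the conclusion with $c=d+1$ thus form a class closed under colimits and extensions, and by Step~3 it contains every $j_!\Sph$. The smallest such class is the connective part of the standard $t$-structure, which consists of the sheaves with vanishing negative homotopy sheaves, cf.\ \cite[\S1.3.2]{SAG}.
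\end{proof}

\begin{thm}\label{ss}
Assume that $\dim_\Lambda X\le1$ or $\dim X<\infty$. There is a strongly convergent spectral sequence
\[
E_2^{p,q}\Longrightarrow L_{q-p}(A,\ve)\hf,\qquad
E_2^{p,2j}=H^p(X,\CW^{(-1)^j\ve}),\quad E_2^{p,2j+1}=0,
\]
with differentials $E_s^{p,q}\to E_s^{p+s,q+s-1}$. Its edge map in degree $0$ is $\Sign$.
\end{thm}

\begin{proof}
Apply $\Gamma(X,-)$ to the Postnikov filtration of $\CG:=r_*\CL$. The abutment is given by Theorem~\ref{descent} and the $E_2$-term by \eqref{pi}. Since $2$ acts invertibly on $\CG$ and its truncations, Lemma~\ref{connective} shows that $\Gamma(X,\tau_{\ge n}\CG)$ has no homotopy below degree $n-c$. Also $\Gamma(X,\tau_{\le n}\CG)$ has none above degree $n$. So the filtration is finite in each degree.
\end{proof}

\begin{cor}\label{low}\leavevmode
\begin{enumerate}
\item If $\dim_\Lambda X\le1$, then $\Sign$ is an isomorphism.
\item If $\dim X\le3$, there is an exact sequence
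\[
0\to H^2(X,\CW^{-\ve})\to W^\ve(A,\s)\hf\xrightarrow{\Sign}H^0(X,\CW^\ve)\to H^3(X,\CW^{-\ve}).
\]
\end{enumerate}
\end{cor}

\begin{proof}
In (1), the only term of total degree $0$ is $E_2^{0,0}$, and all differentials vanish. In (2), the terms are $E_2^{0,0}$ and $E_2^{2,2}$, and the only differential that can involve either of them is $E_3^{0,0}\to E_3^{3,2}$.
\end{proof}

\section{Sums of hermitian squares and cancellation}

Corollary~\ref{low} concerns Witt classes. To obtain isometries we need a substitute for Witt cancellation, which is not available over our rings. Step~2 below adapts the usual argument with the support of a quadratic module; compare \cite{Cimpric}.

\begin{prop}\label{cancel}
Let $(B,\tau)$ be a finite $R$-algebra with involution. If $\qf1_\tau$ is $2$-primary torsion in $W(B,\tau)$, then $2^{n+1}\x\qf1_\tau\simeq2^n\x\qf{1,-1}_\tau$ for some $n$.
\end{prop}

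\begin{proof}
We work in the monoid of isometry classes under orthogonal sum. Let $a$ and $b$ be the classes of $\qf1_\tau$ and $\qf{-1}_\tau$.

\emph{Step 1.} There are $m$ and $l$ such that
\begin{equation}\label{stable}
2^ma+l(a+b)=2^mb+l(a+b).
\end{equation}
Indeed, some multiple $\psi=2^e\x(E_8\ox\qf1_\tau)$ is zero in $W_q(B)$, so that $\psi\perp\HH(P)\simeq\HH(Q)$ for some $P$ and $Q$. Hyperbolic forms are isometric to their negatives, so $\psi\perp\HH(P)\simeq-\psi\perp\HH(P)$. We may enlarge $P$ to a free module. After adding $\qf{1,-1}_\tau$, both sides are extended from odd indefinite unimodular $\Z$-lattices. Such lattices are diagonalizable \cite[V, Theorem~4]{Serre}, which gives \eqref{stable} with $m=e+3$.

\emph{Step 2.} Let $\Sigma$ be the set of sums of elements $\tau(x)x$ with $x\in B$. We show that $-1\in\Sigma$. If $-1$ is such a sum in $B\hf$, then $-4^j\in\Sigma$ for some $j$, and hence $-1\in\Sigma$. So in this step we may assume that $2\in R^\x$.

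Let $I:=\{c\in R\mid\pm c\cdot1_B\in\Sigma\}$. If $c\in I$ and $y\in B$ is symmetric, then
\[
cy=c\Bigl(\frac{1+y}2\Bigr)^2-c\Bigl(\frac{1-y}2\Bigr)^2\in\Sigma.
\]
It follows that $I$ is an ideal and, by symmetrizing, that every symmetric element of $IB$ lies in $\Sigma$.

Suppose that $I\ne R$, and let $\fp$ be a prime minimal over $I$, with residue field $\kappa$. By Lemma~\ref{hensel} we may cancel in \eqref{stable} over $B_\kappa$. Hence $-1$ is a sum of hermitian squares in $B_\kappa$. This ring is the quotient of $B':=(B/IB)_\fp$ by $\fp B'$, all of whose elements are nilpotent. So $-(1+z)$ is a sum of hermitian squares in $B'$ for some symmetric nilpotent $z$. The binomial series provides a symmetric element $(1+z)^{-1/2}$. Multiplying by it on both sides shows that $-1$ is a sum of hermitian squares in $B'$.

Clearing denominators, we find $s\in R\setminus\fp$ and $y\in\Sigma$ with $s^2+y\in IB$. This element is symmetric, so $-(s^2+y)\in\Sigma$, and thus $-s^2\in\Sigma$. Then $s^2\in I\subseteq\fp$, a contradiction. Therefore $1\in I$, that is, $-1\in\Sigma$.

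\emph{Step 3.} By Step~2 some multiple of $\qf1_\tau$ represents $-1$, and so has $\qf{-1}_\tau$ as an orthogonal summand. Hence $l(a+b)$ is a summand of $2^na$ for some $n\ge m$. Now \eqref{stable} gives $2^ma+2^na=2^mb+2^na$. Using this relation $2^{n-m}$ times, we obtain $2^na+2^na=2^nb+2^na$.
\end{proof}

\section{Pfister's local-global principle}

We first show that the condition on the dimension is necessary. For a commutative ring $C$ we equip $C[i]:=C\ox_\Z\Z[i]$ with conjugation.

\begin{lemma}\label{htwo}
Regard $C[i]$ as a $C$-algebra with involution. If the total signature is injective on $W(C[i])\hf$, then $H^2(\Sper C,\Lambda)=0$.
\end{lemma}

\begin{proof}
Let $F(S):=L(S[i],1)\hf$. We claim that $F(\Z)\to F(k)$ is an equivalence for every real closed field $k$. For the field $k_0$ of real algebraic numbers, this is Theorem~\ref{descent} with $R=\Z$, because $\Sper\Z$ is a point. The map $F(k_0)\to F(k)$ is an equivalence because on both sides the odd homotopy groups vanish, and the even ones are free over $\Lambda$ on $\qf1$ or $\qf i$.

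By \cite{LN}, $F(\R)\simeq KU\hf$. Therefore $K:=\Omega^\infty F(\Z)\simeq\Lambda\x BU\hf$. The inclusion $BU(1)\to BU$ and the determinant give maps
\[
K(\Lambda,2)\to K\to K(\Lambda,2)
\]
whose composite is homotopic to the identity. The first map lands in the zero component.

Let $\CL$ be the sheaf on $\Sper C$ given by Theorem~\ref{descent}, and denote constant sheaves by underlining. By the claim, the natural map $\underline K\to\Omega^\infty\CL$ is an equivalence on stalks. It is thus an equivalence on $2$-truncations, and so $\underline K\to\underline{K(\Lambda,2)}$ factors through it. This makes $\underline{K(\Lambda,2)}$ a retract of $\Omega^\infty\CL$. Taking components of global sections, we get an injective map of sets
\[
H^2(\Sper C,\Lambda)\to W(C[i])\hf.
\]
All germs of an element of its image lie in the zero component. So the image is contained in the kernel of the total signature.
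\end{proof}

\begin{prop}\label{necessary}
Assume that for every finite commutative $R$-algebra $C$, each hermitian form over the $R$-algebra $C[i]$ with signature zero at all $\alpha\in Y$ is $2$-primary torsion in $W(C[i])$. Then $\dim_\Lambda X\le1$.
\end{prop}

\begin{proof}
\emph{Step 1.} We have $H^2(\Sper C,\Lambda)=0$ for every integral commutative $R$-algebra $C$.

Suppose first that $C$ is finite, and let $\alpha\in Y$. Modulo its radical, $C[i]\ox_Rk(\alpha)$ is the product of the rings $\lambda[i]$, where $\lambda$ runs over the residue fields of $C_{k(\alpha)}$. If $\lambda=k(\alpha)$, this factor computes the signature at a point of $\Sper C$. Otherwise $\lambda[i]$ consists of two exchanged factors. So a form with total signature zero over $C$ has total signature zero over $R$, and Lemma~\ref{htwo} applies.

In general, $C$ is a filtered union of finite subalgebras and $\Sper C$ is the limit of their real spectra. Cohomology takes such limits of spectral spaces to colimits \cite[Tag~0A37]{Stacks}.

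\emph{Step 2.} We have $H^2(Y,\Lambda_U)=0$ for every quasi-compact open $U\subseteq Y$.

Write $U=\bigcup_\mu\bigcap_\nu\{f_{\mu\nu}>0\}$ with finitely many $f_{\mu\nu}\in R$. For each $f=f_{\mu\nu}$, adjoin to $R$ variables $t_0,t_1,\dots$ subject to $t_0^2=f^2$ and $t_{n+1}^2=t_n$, and write $|f|:=t_0$. The resulting algebra $R'$ is integral over $R$. Every homomorphism from $R$ to a real closed field extends uniquely to $R'$, because the $t_n$ must map to nonnegative elements. So $\Sper R'\to Y$ is bijective. It is closed by real going-up \cite[II, \S4]{ABR}, and we identify the two spaces. Then
\[
U=\{g\ne0\},\qquad\text{where }g:=\sum_\mu\prod_\nu(f_{\mu\nu}+|f_{\mu\nu}|)\in R'.
\]

Let $C:=R'[t]/(t^2-g^2)$. Its real spectrum is the union of the two closed subsets $Y_\pm:=\{t=\pm g\}$, each a copy of $Y$. The complement of $Y_-$ is the copy of $U$ in $Y_+$. This gives an exact sequence
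\[
H^1(\Sper C,\Lambda)\to H^1(Y_-,\Lambda)\to H^2(Y,\Lambda_U)\to H^2(\Sper C,\Lambda).
\]
The first map is onto, since the projection to $Y$ makes $Y_-$ a retract of $\Sper C$. The last group is zero by Step~1. Hence $H^2(Y,\Lambda_U)=0$.

\emph{Step 3.} Cohomology on a spectral space commutes with filtered colimits of sheaves, so Step~2 extends to all open subsets of $Y$. If $U\subseteq X$ is open, then $\Lambda_U=r_*\Lambda_{r^{-1}U}$ by \eqref{stalk}. Therefore $H^2(X,\Lambda_U)=H^2(Y,\Lambda_{r^{-1}U})=0$.
\end{proof}

\begin{thm}[Pfister's local-global principle]\label{main}
For a commutative ring $R$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\dim_\Lambda\Sperm R\le1$.
\item[(b)] For every finite $R$-algebra with involution $(A,\s)$, every $\ve\in\{-1,1\}$ and every nonsingular $\ve$-hermitian form $h$ over $(A,\s)$, the following three statements are equivalent:
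\begin{enumerate}
\item[(1)] $\sign_\alpha h=0$ for all $\alpha\in\Sper R$;
\item[(2)] $\sign_\alpha h=0$ for all $\alpha\in\Sperm R$;
\item[(3)] $2^n\x h$ is metabolic for some $n\ge0$ (hyperbolic, if $2\in A^\x$).
\end{enumerate}
\end{enumerate}
When \textup{(a)} holds, all torsion in $W^\ve(A,\s)$ is $2$-primary, and the total signature is an isomorphism
\[
W^\ve(A,\s)\hf\cong H^0(\Sperm R,\CW^\ve).
\]
\end{thm}

\begin{proof}
Proposition~\ref{necessary} shows that (b) implies (a). Assume (a). The isomorphism is Corollary~\ref{low}(1). Its target is torsion free, because the stalks of $\CW^\ve$ are, and this gives the statement on torsion. Statements (1) and (2) are equivalent by \eqref{maxall}, and (3) implies both.

Assume (2), and let $(B,\tau)$ be the endomorphism algebra of the underlying module of $h$, with the adjoint involution. It is a finite $R$-algebra with involution. By \eqref{signzero} and Section~\ref{forms}, $\qf1_\tau$ has signature zero at every $\alpha\in X$. Corollary~\ref{low}(1), applied to $(B,\tau)$, shows that $\qf1_\tau$ is $2$-primary torsion in $W(B,\tau)$. We transport the isometry of Proposition~\ref{cancel} back to $(A,\s)$ and obtain
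\[
2^{n+1}\x h\simeq2^n\x(h\perp-h).
\]
The right-hand side is metabolic, which proves (3).
\end{proof}

With Lemma~\ref{dim} we obtain:

\begin{cor}
Condition \textup{(b)} of Theorem~\ref{main} holds if $R$ is semilocal, and if $R$ has Krull dimension at most one. If $R$ is a finitely generated $\R$-algebra, it holds if and only if the set of real points of $R$ has dimension at most one.
\end{cor}

For particular algebras the principle persists in higher dimension.

\begin{thm}\label{three}
Assume that $\dim\Sperm R\le3$, for instance that $R$ has Krull dimension at most three. Let $(A,\s)$ be a finite $R$-algebra with involution such that $\CW^{-\ve}=0$. Then statements \textup{(1)--(3)} of Theorem~\ref{main} are equivalent for every nonsingular $\ve$-hermitian form over $(A,\s)$.

This applies in particular to hermitian forms over an Azumaya algebra with involution of the first kind without nil orderings.
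\end{thm}

\begin{proof}
Let $(B,\tau)$ be as in the previous proof, and let $\alpha\in X$. A skew-hermitian form over $B_{k(\alpha)}$ corresponds to a $(-\ve)$-hermitian form over $A_{k(\alpha)}$. Twice the latter is hyperbolic, by the hypothesis and \eqref{signzero}, so the same is true of the former. Hence the sheaf $\CW^{-1}$ attached to $(B,\tau)$ is zero, and $\Sign$ is injective on $W(B,\tau)\hf$ by Corollary~\ref{low}(2). The proof of Theorem~\ref{main} now goes through unchanged. The last assertion follows from Remark~\ref{azumaya}.
\end{proof}

\begin{rem}
The bounds on the dimension cannot be raised, even for Azumaya algebras. Let $R$ be the coordinate ring of a real algebraic set $V$. Then $H^*(X,\Lambda)=H^*(V,\Lambda)$, cf.\ \cite[II, Theorem~5.7]{Delfs}.

If $\dim V=2$ and $A=R[i]$, then $\CW^{-1}$ is the constant sheaf generated by $\qf i$. By Corollary~\ref{low}(2), the kernel of $\Sign$ on $W(A)\hf$ is $H^2(V,\Lambda)$. For the $2$-sphere we get a form of signature zero and infinite order.

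Odd torsion occurs as well. For odd $m$, triangulate the Moore space $S^1\cup_me^2$, with the standard basis vectors of some $\R^N$ as vertices, and let $V$ be the union of the affine spans of the simplices. It deformation retracts onto the Moore space, so $W(R[i])$ has an element of order $m$.

Finally, if $V$ is the $4$-sphere and $A=R$, the term $E_2^{4,4}=\Lambda$ survives in Theorem~\ref{ss}, in agreement with \cite{Brum}. So Theorem~\ref{three} fails in dimension four.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ABR} C.~Andradas, L.~Br\"ocker and J.~M.~Ruiz, \emph{Constructible sets in real geometry}, Springer, 1996.

\bibitem{AU} V.~Astier and T.~Unger, \emph{Pfister's local-global principle for Azumaya algebras with involution}, arXiv:2210.04851.

\bibitem{AUcont} V.~Astier and T.~Unger, \emph{Continuity of total signature maps for Azumaya algebras with involution}, arXiv:2511.15448.

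\bibitem{AUtrace} V.~Astier and T.~Unger, \emph{A Knebusch trace formula for Azumaya algebras with involution}, arXiv:2603.05364.

\bibitem{Bach} T.~Bachmann, \emph{Motivic and real \'etale stable homotopy theory}, Compos. Math. 154 (2018).

\bibitem{BH} T.~Bachmann and M.~Hoyois, \emph{Norms in motivic homotopy theory}, Ast\'erisque 425 (2021).

\bibitem{Baeza} R.~Baeza, \emph{Quadratic forms over semilocal rings}, Lecture Notes in Math. 655, Springer, 1978.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem{Bredon} G.~E.~Bredon, \emph{Sheaf theory}, second edition, Springer, 1997.

\bibitem{Brum} G.~W.~Brumfiel, \emph{Witt rings and $K$-theory}, Rocky Mountain J. Math. 14 (1984).

\bibitem{Nine} B.~Calm\`es, E.~Dotto, Y.~Harpaz, F.~Hebestreit, M.~Land, K.~Moi, D.~Nardin, T.~Nikolaus and W.~Steimle, \emph{Hermitian $K$-theory for stable $\infty$-categories I, II, III}, arXiv:2009.07223, 2009.07224, 2009.07225.

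\bibitem{CC} M.~Carral and M.~Coste, \emph{Normal spectral spaces and their dimensions}, J. Pure Appl. Algebra 30 (1983).

\bibitem{Cimpric} J.~Cimpri\v c, \emph{Maximal quadratic modules on $*$-rings}, Algebr. Represent. Theory 11 (2008).

\bibitem{Delfs} H.~Delfs, \emph{Homology of locally semialgebraic spaces}, Lecture Notes in Math. 1484, Springer, 1991.

\bibitem{Dran} A.~N.~Dranishnikov, \emph{Cohomological dimension theory of compact metric spaces}, Topology Atlas Invited Contributions 6 (2001).

\bibitem{ES} E.~Elmanto and J.~Shah, \emph{Scheiderer motives and equivariant higher topos theory}, Adv. Math. 382 (2021).

\bibitem{Eng} R.~Engelking, \emph{General topology}, Heldermann, 1989.

\bibitem{First} U.~A.~First, \emph{Pfister's local-global principle and systems of quadratic forms}, arXiv:1909.07135.

\bibitem{Hoyois} M.~Hoyois, \emph{A quadratic refinement of the Grothendieck--Lefschetz--Verdier trace formula}, Algebr. Geom. Topol. 14 (2014).

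\bibitem{Jac} J.~A.~Jacobson, \emph{From the global signature to higher signatures}, arXiv:1411.0993.

\bibitem{KSW} M.~Karoubi, M.~Schlichting and C.~Weibel, \emph{The Witt group of real algebraic varieties}, J. Topol. 9 (2016).

\bibitem{Knus} M.-A.~Knus, \emph{Quadratic and Hermitian forms over rings}, Springer, 1991.

\bibitem{LN} M.~Land and T.~Nikolaus, \emph{On the relation between $K$- and $L$-theory of $C^*$-algebras}, Math. Ann. 371 (2018).

\bibitem{LU} D.~W.~Lewis and T.~Unger, \emph{A local-global principle for algebras with involution and hermitian forms}, Math. Z. 244 (2003).

\bibitem{HTT} J.~Lurie, \emph{Higher topos theory}, Princeton University Press, 2009.

\bibitem{SAG} J.~Lurie, \emph{Spectral algebraic geometry}, book draft, 2018.

\bibitem{Ran80} A.~Ranicki, \emph{The algebraic theory of surgery I. Foundations}, Proc. London Math. Soc. 40 (1980).

\bibitem{Ran81} A.~Ranicki, \emph{Exact sequences in the algebraic theory of surgery}, Princeton University Press, 1981.

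\bibitem{Sch70} W.~Scharlau, \emph{Induction theorems and the structure of the Witt group}, Invent. Math. 11 (1970).

\bibitem{Sch85} W.~Scharlau, \emph{Quadratic and Hermitian forms}, Springer, 1985.

\bibitem{Scheiderer} C.~Scheiderer, \emph{Real and \'etale cohomology}, Lecture Notes in Math. 1588, Springer, 1994.

\bibitem{Serre} J.-P.~Serre, \emph{A course in arithmetic}, Springer, 1973.

\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks project}.

\bibitem{Sullivan} D.~Sullivan, \emph{Geometric topology: localization, periodicity and Galois symmetry}, Springer, 2005.

\bibitem{Wall} C.~T.~C.~Wall, \emph{On the classification of Hermitian forms V. Global rings}, Invent. Math. 23 (1974).

\end{thebibliography}

\end{document}
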